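\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\E{\mathbb{E}}
\newcommand\cS{\mathcal{S}}
\newcommand\cW{\mathcal{W}}
\newcommand\cJ{\mathcal{J}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\In}{In}
\newcommand\claim[2]{\medskip\noindent\emph{Claim #1.} #2\par\smallskip}

\title{On the Lehmer Conjecture and Sums of Distinct Powers\\ in Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Lehmer conjecture is equivalent to the following assertion. In every finite field $\F_q$, if $x$ lies in no proper subfield and has multiplicative order at least $4\ln q$, then every element is a sum of distinct powers $x^i$ with $0\le i\le O(\log q)$.
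\end{abstract}

For an element $x$ of a field, let
$$\cS_d(x):=\{a_0+a_1x+\dots+a_dx^d \,;\ a_i\in\{0,1\}\}.$$
The Lehmer conjecture states that the Mahler measure $M(\alpha)$ is bounded away from $1$ on the non-zero algebraic numbers that are not roots of unity. Breuillard and Varj\'u proved in \cite{BV-entropy} (see also \cite[Theorem 1]{BV}) that every algebraic number $\alpha$ satisfies
\begin{equation}\label{growth}
|\cS_d(\alpha)|\ge \min\{2,M(\alpha)\}^{0.44d}.
\end{equation}
They state this for the limiting growth rate, and it follows for all $d$ by sub-multiplicativity. From it they derived two reformulations of the conjecture modulo $p$. Throughout, $\log$ is taken to base $2$ and $\ln$ to base $e$.

\begin{theorem}[{\cite[Theorems 3 and 4]{BV}}]\label{old}
Each of the following is equivalent to the Lehmer conjecture.
\begin{enumerate}
\item[$(i)$] For some $C>1$ and a set of primes $p$ of density one, if $x\in\F_p^\times$ has order at least $(\log p)^2$, then each element of $\F_p$ is a sum of at most $(\log p)^C$ of the powers $x,\dots,x^{\lfloor C\log p\rfloor}$, repetitions allowed.
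\item[$(ii)$] For each $\eps>0$ there is $\delta>0$ such that, with $O_\eps(X^\eps)$ exceptions, the primes $p\le X$ satisfy $|\cS_{\lfloor\log p\rfloor}(x)|>p^\delta$ for all $x\in\F_p^\times$ of order at least $\log p\log\log\log p$.
\end{enumerate}
\end{theorem}

Our aim is to remove the exceptional primes, the repetitions in $(i)$ and the exponent $\delta$ in $(ii)$, all at once. We also locate the threshold for the order of $x$, and we allow arbitrary finite fields. Call $x\in\F_q^\times$ a \emph{field generator} if it lies in no proper subfield. Let $\gamma$ be Euler's constant, so that $2e^\gamma=3.56\ldots$

\begin{theorem}\label{main}
Let $\kappa>2e^\gamma$. Then the following three assertions are equivalent.
\begin{enumerate}
\item[$(a)$] The Lehmer conjecture holds.
\item[$(b)$] There is $C$ such that for every prime power $q$ and every field generator $x\in\F_q^\times$ of order at least $\kappa\ln q$,
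$$\cS_d(x)=\F_q\qquad\text{for all } d\ge C\log q.$$
\item[$(c)$] There is $c>0$ such that $|\cS_d(x)|\ge\min\{q,2^{cd}\}$ for all such $q$ and $x$, and all $d$.
\end{enumerate}
If instead $0<\kappa<2e^\gamma$, then $(b)$ and $(c)$ are false, already for prime fields.
\end{theorem}

The length $C\log q$ is optimal up to the value of $C$, because $|\cS_d(x)|\le 2^{d+1}$. Like Theorem \ref{old}, this result does not bring a proof of the Lehmer conjecture any closer. What is new is that $(a)$ implies $(b)$.

That implication comes from an unconditional statement. Say that an algebraic number $\alpha$ is a \emph{lift} of $x\in\F_q$ if its minimal polynomial in $\Z[X]$ vanishes at $x$. In this case $\cS_n(\alpha)$ maps onto $\cS_n(x)$, so a lift with $|\cS_n(\alpha)|<q$ prevents $\cS_n(x)$ from being the whole field. We prove an approximate converse.

\begin{theorem}\label{lift}
For every $\eps\in(0,1]$ there is an integer $C$ with the following property. Let $x\in\F_q^\times$ be a field generator and $n\ge\log q$ an integer. Then either $\cS_{Cn}(x)=\F_q$, or $x$ has a lift $\alpha$ of degree at most $\eps\log q$ with
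$$|\cS_n(\alpha)|<\min\{q^2,\,2^{\eps n}q\}.$$
\end{theorem}

\begin{corollary}\label{uncond}
There is an absolute constant $C$ such that for all large $q$ and every field generator $x\in\F_q^\times$ of order at least $5\log q$,
$$\cS_d(x)=\F_q\qquad\text{for all } d\ge C\log q\,\Big(\frac{\log\log q}{\log\log\log q}\Big)^3.$$
\end{corollary}

The idea of lifting $x$ to a number of small Mahler measure goes back to Konyagin \cite{Kon}. His estimates give $\cS_d(x)=\F_p$ for $d\ge C(\log p)^2(\log\log p)^5$ when $x$ has order at least $C\log p\log\log\log p$; see \cite[Theorem 5]{BV-cutoff}.

Theorem \ref{lift} rests on a result about subset sums. For a discrete subgroup $H$ of a Euclidean space, $\det H$ is its covolume in its span, and $\det\{0\}=1$. We call a lattice $\Lambda$ \emph{$b$-balanced} if $\det\Gamma\ge b^{-\rk\Gamma}$ for every subgroup $\Gamma$ of the dual lattice $\Lambda^*$. The \emph{relation lattice} of a list $g_1,\dots,g_m$ in a finite abelian group is $\{a\in\Z^m;\ \sum a_ig_i=0\}$.

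\begin{theorem}\label{blocks}
For every $b\ge1$ there is an integer $R$ with the following property. Suppose that each of $R$ lists generates the finite abelian group $G$ and has a $b$-balanced relation lattice. Then every element of $G$ is a subset sum of the concatenated list.
\end{theorem}

For bases of $\F_p^n$ this is the additive basis conjecture, recently proved by Keevash and by Zhou with an algebraic method (see \cite{Kee}). We need cyclic groups of large order, and we argue geometrically. Let $e_1,\dots,e_N$ be the standard basis of $\R^N$ and $|\cdot|$ the Euclidean norm.

\begin{theorem}\label{cube}
There is an absolute constant $c_0\in(0,1]$ such that the following holds. Put
$$\cW:=\{2.75e_1,\dots,2.75e_N\}\cup\{w\in\R^N;\ |w|\le c_0\}.$$
Let $\Lambda\subset\R^N$ be a lattice of full rank. Suppose that for all $r\ge1$ and all linearly independent $\xi_1,\dots,\xi_r\in\Lambda^*$ there are $w_1,\dots,w_r\in\cW$ with $|\det(\langle\xi_i,w_j\rangle)|\ge e^r$. Then every translate of $[-1.49,1.49]^N$ meets $\Lambda$.
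\end{theorem}

The numerical values matter: it is the inequality $e<3$ that allows us to reach the digits $0$ and $1$.

To prove Theorem \ref{cube} we minimize a functional over the valuations of an algebraic torus. The functional, and the Brunn--Minkowski argument at its minimum, are adapted from the proof of Fujita's freeness conjecture in \cite{OAI}. Similar functionals occur in K-stability \cite{DS}. Our use of the summation formula for multiplier ideals follows Xu and Zhuang \cite{XZ}. A weight on the cube with small variation in every direction is the key idea in the solution of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL} (see also \cite{KL}). For earlier covering theorems under determinant conditions, see \cite{RSD,LRR}.

Two points are left open. We do not decide the endpoint $\kappa=2e^\gamma$ in Theorem \ref{main}, and we were not able to replace the bound in Theorem \ref{lift} by $q$.

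We prove Theorems \ref{cube}, \ref{blocks} and \ref{lift} in this order. The last two sections treat roots of unity and deduce Theorem \ref{main} and Corollary \ref{uncond}.

\section{A weight on the cube}

Let $\omega(t)$ be equal to $1$ for $t\le0$, to $(1-1000t^3)^3$ on $[0,0.1]$, and to $0$ for $t\ge0.1$. This function is $C^2$ and non-increasing, and there is $C_0\ge1$ with
\begin{equation}\label{omega}
\omega'^2\le\omega\,(2\omega''+C_0\omega).
\end{equation}
Indeed, with $f=1-1000t^3$, we need $3f'^2+6ff''+C_0f^2\ge0$ on $[0,0.1]$, and $f'$ does not vanish at the zero of $f$. We set $c_0=2/(1+C_0)$.

Fix a cube $Q=c+[-1.49,1.49]^N$, and put
$$g(y)=\prod_{i=1}^N\omega(|y_i-c_i|-1.39).$$
This is a $C^2$ function supported in $Q$. Call a functional $\Phi:C_c(\R^N)\to\R$ \emph{admissible} if it is monotone, sublinear and translation invariant, $\Phi(g)=1$, and
\begin{equation}\label{submod}
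\Phi(\max\{h,h'\})+\Phi(\min\{h,h'\})\le\Phi(h)+\Phi(h').
\end{equation}
Let $\cW_1$ be the convex hull of the vectors $\pm2.78e_i$ and the ball of radius $2c_0$.

\begin{lemma}\label{weight}
Let $\Phi$ be admissible, let $w_1,\dots,w_r\in\cW_1$, and put $g_\eps(y)=\max_{|t_j|\le\eps}g(y+\sum t_jw_j)$. Then $\Phi(g_\eps)\le1+2r\eps+o(\eps)$ as $\eps\to0^+$.
\end{lemma}

\begin{proof}
The derivative $\Phi'(h)=\lim_{\eps\to0^+}(\Phi(g+\eps h)-1)/\eps$ exists by convexity. It is monotone and sublinear, and $\Phi'(g)=1$. Since $|\Phi(h)-\Phi(h')|\le\Phi(|h-h'|)$, the functional $\Phi$ is Lipschitz for the uniform norm on functions supported in a given compact set. Uniform errors $o(\eps)$ can therefore be ignored when computing $\Phi'$.

We have $g_\eps=g+\eps\sum_j|\partial_{w_j}g|+O(\eps^2)$. So it is enough to show that the seminorm $w\mapsto\Phi'(|\partial_wg|)$ is at most $2$ on $\cW_1$.

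Fix $i$. For $\rho\ge0$, let $g^{\rho}$ be obtained from $g$ by replacing $1.39$ with $\rho$ in the $i$-th factor. If $0\le\delta\le\rho$, the maximum and the minimum of the two translates of $g^\rho$ by $\pm\delta e_i$ are $g^{\rho+\delta}$ and $g^{\rho-\delta}$. By \eqref{submod}, the continuous non-negative function $\rho\mapsto\Phi(g^\rho)$ is concave on $[0,\infty)$. Hence $\Phi(g^{1.39+\eps})\le1+\eps/1.39$. This gives $\Phi'(|\partial_ig|)\le2/2.78$.

Now let $|w|=1$. The average of the translates of $g$ by $\pm\sqrt{2\eps}\,w$ is $g+\eps\partial_w^2g+o(\eps)$, so $\Phi'(\partial_w^2g)\le0$. Where $g>0$, the product structure and \eqref{omega} give
$$\frac{(\partial_wg)^2}{g}=\partial_w^2g+\sum_i\langle w,e_i\rangle^2\Big(\frac{(\partial_ig)^2}{g}-\partial_i^2g\Big)\le\partial_w^2g+\sum_i\langle w,e_i\rangle^2\partial_i^2g+C_0g.$$
It follows that
$$2|\partial_wg|\le(1+C_0)g+\partial_w^2g+\sum_i\langle w,e_i\rangle^2\partial_i^2g.$$
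This also holds where $g=0$, since all the terms vanish there. Applying $\Phi'$, we get $\Phi'(|\partial_wg|)\le(1+C_0)/2=1/c_0$.
\end{proof}

\section{Proof of Theorem \ref{cube}}

Let $T$ be the complex torus with characters $z^\lambda$, $\lambda\in\Lambda$. Fix a basis of $\Lambda$. Let $z_1,\dots,z_N$ be the corresponding coordinates on $T$, and let $B_0\subset\Lambda$ be the set of subset sums of the basis.

We begin with the facts that we shall quote. A \emph{model} is a proper birational morphism $\mu:Y\to T$ with $Y$ smooth, together with a simple normal crossing divisor containing the exceptional locus. Choose components $E_1,\dots,E_l$ of this divisor, a component $S$ of their intersection, and weights $\tau_i>0$. Give weight $\tau_i$ to a local equation of $E_i$, and let $v(f)$ be the least weight of a monomial in the expansion of $\mu^*f$ along $S$. By a \emph{valuation} we always mean one of this form. Its \emph{centre} is $\mu(S)$, and its \emph{log discrepancy} is
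$$a(v)=\sum_i\tau_i(1+\ord_{E_i}K_{Y/T}).$$
The case $l=0$ gives the trivial valuation, whose centre is $T$.

\begin{enumerate}
\item[(F1)] The number $a(v)$ depends only on $v$. On any other model there is a valuation $v'$ with $a(v')\le a(v)$, whose centre contains that of $v$, and which agrees with $v$ on local equations of the components of the divisor of that model \cite[\S\S3--5]{JM}.

\item[(F2)] Let $\fa=\prod\fa_j^{c_j}$ be a formal product of non-zero ideals with real exponents $c_j\ge0$, and put $v(\fa)=\sum c_jv(\fa_j)$. Write $|\fa_j|$ for the norm of a tuple of generators. For $z_0\in T$, the following are equivalent: the multiplier ideal $\cJ(\fa)$ vanishes at $z_0$; the function $\prod|\fa_j|^{-2c_j}$ is not integrable near $z_0$; some non-trivial valuation $v$ whose centre contains $z_0$ has $a(v)\le v(\fa)$. This is read off from a log resolution, using (F1); see \cite[Chapter 9]{Laz}.

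\item[(F3)] For $t>0$, the ideal $\cJ((\fa_1+\dots+\fa_J)^t)$ is the sum of the ideals $\cJ(\prod\fa_j^{t_j})$ over all $t_j\ge0$ with $\sum t_j=t$. This is Takagi's summation formula, in the form of \cite[Corollary 2]{JowM}.

\item[(F4)] Let $\psi-\eta\ln(1+|z|^2)$ be plurisubharmonic on $T$ for some $\eta>0$. Let $\chi$ be smooth and compactly supported, with $|\bar\partial\chi|^2e^{-\psi}$ integrable. Then there is $u$ with $\bar\partial u=\bar\partial\chi$ such that $|u|^2e^{-\psi}$ is integrable for Haar measure on $T$. This is H\"ormander's estimate \cite[Corollary 5.3]{Dem}, applied to $\bar\partial\chi\wedge\bigwedge_i dz_i/z_i$ and the Fubini--Study metric.
\end{enumerate}

Let $k$ be an integer, large enough that $g$ does not vanish identically on $\frac1k\Lambda$. For a finite set $A\subset\Lambda$, let $V(A)$ be the span of the $z^\lambda$, $\lambda\in A$. Given a valuation $v$, let $\rho_t(A)$ be the dimension of the image of $V(A)$ in $\C[T]/\{f;\ v(f)>kt\}$, and set
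$$\Psi_v(A)=\int_0^\infty e^{-t}\rho_t(A)\,dt.$$
For any basis $(f_j)$ of $V(A)$ we have $\Psi_v(A)\le\sum_je^{-v(f_j)/k}$, with equality when the basis is adapted to the filtration defined by $v$. Characters are units of $\C[T]$. Hence $\Psi_v(A+\lambda)=\Psi_v(A)$ for $\lambda\in\Lambda$, and $\Psi_v(A)\ge1$ if $A$ is non-empty.

For $h\in C_c(\R^N)$, put
$$A(h,s)=\{\lambda\in\Lambda;\ h(\lambda/k)>s\},\qquad\Psi_v(h)=\int_0^\infty\Psi_v(A(h,s))\,ds.$$
This functional is monotone and invariant under translation by $\frac1k\Lambda$. It satisfies \eqref{submod}, because $\rho_t$ is the rank function of a matroid. It is also sublinear: by the greedy algorithm, $\int_0^\infty\rho_t(A(h,s))\,ds$ is the maximum of $\sum_{\lambda\in I}h(\lambda/k)$ over the independent sets $I$ of that matroid. We study
$$F(v)=a(v)+\ln\Psi_v(g).$$

There are only finitely many sets $A(g,s)$. Choose a basis of each space $V(A(g,s))$, and concatenate these bases into a list $f_1,\dots,f_J$. Then
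\begin{equation}\label{list}
F(v)\le a(v)+\ln\sum_{j=1}^J\sigma_je^{-v(f_j)/k},
\end{equation}
where $\sigma_j>0$ is the length of the relevant interval of values of $s$. Equality holds if the bases are adapted to $v$.

\claim{1}{The function $F$ attains its minimum.}

\begin{proof}
We minimize the right side of \eqref{list} over both $v$ and the list. The lists are parametrized by a variety. Over any irreducible subvariety, a log resolution of the generic divisor $\{f_1\cdots f_J=0\}$ spreads out over a dense open subset. By noetherian induction, we can thus choose a log resolution for every list in such a way that the vectors
$$(a(\ord_E),\ord_Ef_1,\dots,\ord_Ef_J)$$
attached to the components $E$ of the divisors of these models form a finite set.

By (F1), for each list it suffices to consider valuations on the chosen resolution. For given $E_1,\dots,E_l$ and $S$, the right side of \eqref{list} is a continuous function of $\tau\in[0,\infty)^l$. It tends to infinity with $\tau$, since $\Psi_v(g)$ is bounded below. Only finitely many such functions occur, and each attains its minimum.
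\end{proof}

\claim{2}{Suppose that $v$ minimizes $F$ and that its centre $Z$ has dimension $r\ge1$. Then there is a surjective homomorphism $\pi:\Lambda\to\Z^r$ such that, for every finite non-empty $B\subset\Lambda$, the function $g_B(y)=\max_{\lambda\in B+B_0}g(y-\lambda/k)$ satisfies
$$\frac{\Psi_v(g_B)}{\Psi_v(g)}\ge1+\frac{r\,|\pi(B)|^{1/r}}{e(k+1)}.$$}

\begin{proof}
Let $v$ be given by $\mu,E_1,\dots,E_l,S$, and take a general point $o\in S$. Then $o$ lies on no other component of the divisor, $Z$ is smooth at $\mu(o)$, and $S\to Z$ is a submersion at $o$. After renumbering, the functions $t_i=z_i-z_i(\mu(o))$, $i\le r$, are local coordinates on $Z$. We take local coordinates $(y,t,u)$ on $Y$ at $o$, where $y_i$ is an equation of $E_i$. In these coordinates $v$ is monomial, with weight $0$ on $t$ and $u$.

Order the monomials by weight, then by degree in $t$, then by total degree, then lexicographically. This is a well-ordering compatible with multiplication. For a finite-dimensional space $V\subset\C[T]$, let $\In V$ be the set of exponents of the least monomials of its non-zero elements. Then $|\In V|=\dim V$, and a basis with distinct least monomials is adapted to $v$. We use such bases in \eqref{list}.

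Choose a random pair $(s,\beta)$, with $s>0$ and $\beta\in\In V(A(g,s))$, according to the density $e^{-v(\beta)/k}/\Psi_v(g)$, where $v(\beta)$ is the weight of $\beta$. Let $\beta_t\in\Z_{\ge0}^r$ be the exponent of $t$ in $\beta$.

Let $v_\theta$ be the valuation obtained from $v$ by giving each $t_i$ the weight $\theta>0$. (The divisors $t_i=0$ become part of a model after blowing up away from $o$.) Then $a(v_\theta)=a(v)+r\theta$. For small $\theta$, a basis element with least exponent $\beta$ has $v_\theta$-value $v(\beta)+\theta\|\beta_t\|_1$. Thus \eqref{list} gives
$$F(v_\theta)\le F(v)+\theta\big(r-\E\|\beta_t\|_1/k\big)+O(\theta^2),$$
and by minimality $\E\|\beta_t\|_1\le rk$.

Let $U\subset\Z_{\ge0}^r$ be the slice of $\In V(A(g,s))$ through $\beta$ obtained by fixing the exponents of $y$ and $u$. Conditionally on $s$ and on these exponents, $\beta_t$ is uniform on $U$. A random variable in $\Z_{\ge0}$ with mean $m$ has entropy at most that of the geometric law with mean $m$, which is at most $1+\ln(1+m)$. By subadditivity of entropy, $|U|^{1/r}\le e(1+m_U/r)$, where $m_U$ is the mean of $\|\cdot\|_1$ on $U$. Hence $\E|U|^{1/r}\le e(k+1)$, and by Jensen's inequality
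\begin{equation}\label{slices}
\E|U|^{-1/r}\ge\frac1{e(k+1)}.
\end{equation}

If $f\in\C[T]$ does not vanish identically on $Z$, then $\mu^*f|_{y=0}$ is a non-zero function of $t$ alone, so the least monomial of $f$ involves only $t$. The set $U_B\subset\Z^r_{\ge0}$ of exponents arising in this way from $V(B)$ has $\dim V(B)|_Z$ elements. Moreover $U_{B_0}\supset\{0,1\}^r$, since $V(B_0)$ contains the products of distinct $t_i$. Multiplying functions, we see that each slice $U$ of $\In V(A)$ gives a slice of $\In V(A+B+B_0)$, with the same exponents of $y$ and $u$, which contains $U+U_B+\{0,1\}^r$. The Brunn--Minkowski inequality for $U+[0,1]^r$ and $U_B+[0,1]^r$ yields
$$|U+U_B+\{0,1\}^r|\ge\big(|U|^{1/r}+|U_B|^{1/r}\big)^r\ge|U|\big(1+r|U_B|^{1/r}|U|^{-1/r}\big).$$
Now $A(g_B,s)=A(g,s)+B+B_0$. Summing over the slices, integrating in $s$ and using \eqref{slices}, we obtain the claimed inequality with $|U_B|$ in place of $|\pi(B)|$.

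Finally, $\C(Z)$ is a finite extension of $\C(z_1,\dots,z_r)$. Take a monomial valuation of the latter field with $\Q$-linearly independent real weights, and extend it to a real valuation $\nu$ of $\C(Z)$. The image of $\pi:\lambda\mapsto\nu(z^\lambda|_Z)$ is a free abelian group of rank $r$. Functions with distinct values of $\nu$ are linearly independent, so $|U_B|\ge|\pi(B)|$.
\end{proof}

\claim{3}{For some $k$, there is a minimizer of $F$ whose centre is a point.}

\begin{proof}
Suppose not. For each large $k$ choose a minimizer $v_k$, and let $r_k$ and $\pi_k$ be given by Claim 2. Put $\Phi_k=\Psi_{v_k}/\Psi_{v_k}(g)$. The indicator function of a given compact set is dominated by a sum of boundedly many $\frac1k\Lambda$-translates of $g$. So the $\Phi_k$ are uniformly Lipschitz on the functions supported in that set. Their limit $\Phi$ along a non-principal ultrafilter is therefore admissible.

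The set $1.01\cW$ lies in the interior of $\cW_1$. Fix an integer $m$ such that the convex hull of $\cW_1\cap\frac1m\Lambda$ contains it. The coordinates of $\pi_k$ are linearly independent elements of $\Lambda^*$. By the hypothesis of the theorem and multilinearity, there are $w_1,\dots,w_{r}\in\cW_1\cap\frac1m\Lambda$, where $r=r_k$, such that the vectors $\pi_k(mw_j)$ span a subgroup of finite index at least $(1.01em)^{r}$ in $\Z^{r}$. There are finitely many possibilities for $r$ and the $w_j$, so they are constant along the ultrafilter.

Let $B_1\subset\Lambda$ be the set of words of length at most $(1.01em)^N$ in the basis of $\Lambda$. This set does not depend on $k$. Since balls in a connected Cayley graph grow strictly until they fill the group, $\pi_k(B_1)$ meets at least $(1.01em)^r$ cosets of the above subgroup. Fix $\eps>0$ and take
$$B=B_1+\Big\{\sum_jn_jmw_j;\ n_j\in\Z,\ |n_j|\le\eps k/m\Big\}.$$
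Then $|\pi_k(B)|^{1/r}\ge1.01e(2\eps k-m)$. As $k\to\infty$, the functions $g_B$ converge uniformly to the function $g_\eps$ of Lemma \ref{weight}, and their supports stay bounded. Claim 2 now gives $\Phi(g_\eps)\ge1+2.02r\eps$ for every $\eps>0$. This contradicts Lemma \ref{weight}.
\end{proof}

Fix $k$ and a minimizer $v$ whose centre is a point $z_0$. Take adapted bases in \eqref{list}, and put
$$p_j=\frac{\sigma_je^{-v(f_j)/k}}{\Psi_v(g)},\qquad\fa=\prod_j(f_j)^{p_j/k}.$$
Note that $\sum p_j=1$.

\claim{4}{We have $a(v)=v(\fa)$, and $a(w)\ge w(\fa)$ for every non-trivial valuation $w$ whose centre contains $z_0$.}

\begin{proof}
For the equality, apply \eqref{list} to $\theta v$ and differentiate at $\theta=1$. In particular, some $v(f_j)$ is positive.

Put $m_j=v(f_j)+w(f_j)$ and $t=a(v)+a(w)$. Let $L$ be large. For each $j$ with $m_j>0$, let $\fb_j$ be the ideal generated by $f_j^{\lceil L/m_j\rceil}$, and let $\fb=\sum\fb_j$. Suppose that $t_j\ge0$ and $\sum t_j=t/L$. The values of $v$ and $w$ on $\prod\fb_j^{t_j}$ add up to at least $t$, so one of them is at least the corresponding log discrepancy. By (F2), $\cJ(\prod\fb_j^{t_j})$ vanishes at $z_0$. By (F3), so does $\cJ(\fb^{t/L})$.

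By (F2) again, there is a non-trivial valuation $v'$ with $a(v')\le(t/L)v'(\fb)$. Rescale it so that $v'(\fb)=L$. Then $a(v')\le t$, and $v'(f_j)\ge L/\lceil L/m_j\rceil$ whenever $m_j>0$. Using $F(v)\le F(v')$ and \eqref{list}, and letting $L\to\infty$, we find
$$F(v)\le a(v)+a(w)+\ln\sum_j\sigma_je^{-(v(f_j)+w(f_j))/k}.$$
Replace $w$ by $\theta w$. Equality holds at $\theta=0$, and the derivative of the right side there is $a(w)-w(\fa)$, which must be non-negative.
\end{proof}

We can now produce a lattice point. Use the chosen basis to identify $\Lambda$ with $\Z^N$, so that $Q$ becomes a parallelepiped. Let $\mathfrak m$ be the ideal of $z_0$. Take small $\eps,\eta>0$ with $\eps a(v)\le\eta v(\mathfrak m)$, and set
$$\psi=\frac{2(1-\eps)}k\sum_jp_j\ln|f_j|+\eta\ln|z-z_0|^2+\eta\ln(1+|z|^2).$$
By Claim 4 and (F2), the function $\prod|f_j|^{-2(1-\eps)p_j/k}$ is integrable on a neighbourhood of $z_0$. On the other hand $e^{-\psi}$ is not integrable near $z_0$, because $v(\fa^{1-\eps}\mathfrak m^\eta)\ge a(v)$.

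Let $\chi$ be a cut-off function supported in that neighbourhood and equal to $1$ near $z_0$, and let $u$ be given by (F4). Near $z_0$ the function $u$ is holomorphic, and integrability forces $u(z_0)=0$. Thus $f=\chi-u$ is a non-zero holomorphic function on $T$.

Write $\xi=(\ln|z_i|)_i$, and let $h$ be the support function of $Q'=(1-\eps)Q+[-2\eta,2\eta]^N$. The exponents occurring in the Laurent polynomials $f_j$ lie in $kQ$, so $\psi\le2h(\xi)+O(1)$. Hence $|f|^2e^{-2h(\xi)}$ is integrable for Haar measure. If $z^\lambda$ occurs in the Laurent series of $f$, Parseval's identity gives
$$\int_{\R^N}e^{2\langle\lambda,\xi\rangle-2h(\xi)}\,d\xi<\infty.$$
This forces $\lambda\in Q'$, for otherwise the integrand exceeds $1$ on an open cone. Letting $\eps,\eta\to0$, we conclude that $Q$ meets $\Lambda$. This proves Theorem \ref{cube}.

\section{Proof of Theorem \ref{blocks}}

Let $\Lambda\subset\Z^N$ be the relation lattice of the concatenated list. We check the hypothesis of Theorem \ref{cube}. It will follow that every coset of $\Lambda$ in $\Z^N$ meets $[-0.99,1.99]^N$, hence $\{0,1\}^N$, as required.

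Since $2.75>e$, we can choose $\eta\in(0,1)$, and then $R$, such that
$$(c_0/b)^\eta\,2.75^{1-\eta}\ge e,\qquad\big(\sqrt{R\eta}/b\big)^\eta\ge e/c_0.$$
Let $\Gamma\subset\Lambda^*$ have rank $r\ge1$. Consider the $R$ maps from the span of $\Gamma$ given by restricting to the coordinates of one list. The squares of their Hilbert--Schmidt norms add up to $r$. Let $P$ be one of them for which this square is at most $r/R$, and let $s$ be its rank.

The group $P\Gamma$ lies in the dual of the relation lattice of the chosen list, so $\det P\Gamma\ge b^{-s}$. The group $\Gamma_0=\Gamma\cap\ker P$ has rank $r-s$ and lies in $\Z^N$. Indeed, the chosen list generates $G$, so each $e_i$ is congruent modulo $\Lambda$ to a vector supported on the coordinates of that list.

Suppose first that $s\le\eta r$. Take for $w_1,\dots,w_s$ an orthogonal basis of the span of $P\Gamma$, made of vectors of length $c_0$. These are orthogonal to $\Gamma_0$. For the other $w_j$, take vectors $2.75e_i$ corresponding to a non-zero maximal minor of a basis of $\Gamma_0$. That minor is an integer. In a basis of $\Gamma$ extending a basis of $\Gamma_0$, the pairing matrix is block triangular, and its determinant has absolute value at least $(c_0/b)^s\,2.75^{r-s}\ge e^r$.

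Suppose now that $s>\eta r$. By the inequality of arithmetic and geometric means, the product $\sigma$ of the non-zero singular values of $P$ is at most $(r/(Rs))^{s/2}\le(R\eta)^{-s/2}$. As $\det\Gamma_0\ge1$, we get
$$\det\Gamma=\frac{\det\Gamma_0\,\det P\Gamma}{\sigma}\ge\big(\sqrt{R\eta}/b\big)^s\ge(e/c_0)^r.$$
In this case we take an orthogonal basis of the span of $\Gamma$ made of vectors of length $c_0$. This proves Theorem \ref{blocks}.

\section{Proof of Theorem \ref{lift}}

We use the formalism of the canonical filtration of a lattice, due to Stuhler and Grayson (see \cite{Gra}). If $\Gamma\subset\Lambda^*$ is a primitive subgroup, then $\det(\Lambda\cap\Gamma^\perp)=\det\Gamma\det\Lambda$. Hence $\Lambda$ is $b$-balanced if and only if the function
$$f_b(H)=b^{-\rk H}\det H$$
on subgroups $H\subset\Lambda$ is minimized at $H=\Lambda$. The standard inequality for determinants of sums and intersections gives
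\begin{equation}\label{det}
f_b(H+H')\,f_b(H\cap H')\le f_b(H)\,f_b(H').
\end{equation}
Only finitely many subgroups have determinant below a given bound, so $f_b$ attains its minimum. By \eqref{det}, a sum of minimizers is a minimizer. So there is a largest one.

We also need a way to count subset sums with a determinant.

\begin{lemma}\label{count}
Let $H\subset\Z^m$ be a subgroup with $\Z^m/H\simeq\Z^s$, $s\ge1$. Then the image of $\{0,1\}^m$ in $\Z^m/H$ has at most
$$2^s\det H\cdot\min\Big\{\det H,\ \binom ms^{1/2}\Big\}$$
elements.
\end{lemma}

\begin{proof}
Let $u_i\in\Z^s$ be the image of $e_i$, and let $Z=\sum_i[0,1]u_i$. Let $P\subset Z$ be a half-open parallelepiped spanned by $s$ independent vectors $u_i$. The translates $y+P$, $y\in Z\cap\Z^s$, lie in $2Z$ and cover each point at most $\operatorname{vol}P$ times. So $|Z\cap\Z^s|\le2^s\operatorname{vol}Z$.

The volume of $Z$ is the sum of the absolute values of the $\binom ms$ maximal minors of the matrix $(u_1,\dots,u_m)$. The rows of this matrix form a basis of $\Z^m\cap H^\perp$, so by the Cauchy--Binet formula the squares of the minors add up to $(\det H)^2$. The first bound follows because the minors are integers, and the second by Cauchy--Schwarz.
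\end{proof}

Choose $b\ge2^{1/\eps}$ with $(1+4/b^2)^{3/2}\le2^\eps$. Identify the group $\Z[X]_{<m}$ of polynomials of degree less than $m$ with $\Z^m$, and put
$$\Lambda_m=\{P\in\Z[X]_{<m};\ P(x)=0\}.$$
For $m\ge\log q$, the elements $1,x,\dots,x^{m-1}$ generate the additive group of $\F_q$. So $\Lambda_m$ has index $q$ in $\Z^m$.

Suppose that $\Lambda_m$ is $b$-balanced for some $m\in[2n,3n]$. Any $m$ consecutive powers of $x$ generate $\F_q$ and have relation lattice $\Lambda_m$. Theorem \ref{blocks} then gives $\cS_{3Rn}(x)=\F_q$, which is the first alternative, with $C=3R$.

We may thus assume that none of these lattices is $b$-balanced. Let $H_m$ be the largest minimizer of $f_b$ in $\Lambda_m$, and let $r_m=m-\rk H_m$. Our assumption reads
\begin{equation}\label{unbal}
b^{r_m}\det H_m<q\qquad(2n\le m\le3n).
\end{equation}
Since $\det H_m\ge1$, we have $0\le r_m<\eps\log q\le n$. In particular $H_m\neq0$.

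\claim{5}{For some $m\in[2n,3n]$ there is a primitive polynomial $D\in\Z[X]$ such that $H_m$ spans $D\cdot\Q[X]_{<m-r_m}$ over $\Q$.}

\begin{proof}
Both $H_m$ and $XH_m$ lie in $\Lambda_{m+1}$, and each of them minimizes $f_b$ among its own subgroups. By \eqref{det}, adding either of them to $H_{m+1}$ does not increase $f_b$. Therefore $H_m+XH_m\subset H_{m+1}$.

Looking at degrees, we see that $\dim(U+XU)>\dim U$ for every non-zero finite-dimensional space $U\subset\Q[X]$. Hence $r_{m+1}\le r_m$. The $n+1$ integers $r_{2n},\dots,r_{3n}$ lie in $[0,n-1]$, so $r_{m+1}=r_m$ for some $m$. The span $U$ of this $H_m$ satisfies $\dim(U+XU)=\dim U+1$.

It remains to see that a space $U$ of dimension $j\ge1$ with this property has the form $D\cdot\Q[X]_{<j}$. This is clear if $j=1$. If $j>1$, the space $U'=\{P\in U;\ XP\in U\}$ has dimension $j-1$, and $U'+XU'=U$. The assertion for $U$ then follows from the assertion for $U'$.
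\end{proof}

Put $j=m-r_m>n$, $s=\deg D\le r_m$ and $H=D\cdot\Z[X]_{<j}$. By Gauss's lemma, $H$ contains $H_m$, and $\Z[X]_{<j+s}/H\simeq\Z^s$.

If $D(x)\neq0$, then $H_m\subset D\Lambda_j$, and the latter group has index $q$ in $H$. This gives $\det H_m\ge q$, contrary to \eqref{unbal}. So $D(x)=0$. Some irreducible factor of $D$ vanishes at $x$, and a root $\alpha$ of this factor is a lift of $x$ of degree at most $s\le\eps\log q$.

Evaluation at $\alpha$ vanishes on $H$, so $|\cS_n(\alpha)|$ is bounded by the quantity in Lemma \ref{count}. Moreover $\det H<qb^{-s}$ by \eqref{unbal}, and $j+s\le3n$. We obtain $|\cS_n(\alpha)|<2^sb^{-2s}q^2\le q^2$, and also
$$|\cS_n(\alpha)|<q\left(\binom{3n}{s}\Big(\frac4{b^2}\Big)^s\right)^{1/2}\le q\Big(1+\frac4{b^2}\Big)^{3n/2}\le2^{\eps n}q.$$
This proves Theorem \ref{lift}.

\section{Roots of unity}

Inequality \eqref{growth} says nothing about lifts that are roots of unity. The next lemma deals with them, and explains the constant $2e^\gamma$. Let $\ell_1<\ell_2<\cdots$ be the primes, let $m_j=\ell_1\cdots\ell_j$, and let $\zeta_m$ denote a primitive $m$-th root of unity.

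\begin{lemma}\label{roots}
There is an absolute constant $K$ such that for all $m,n\ge1$,
$$\ln|\cS_n(\zeta_m)|\ge\frac1{2e^\gamma}\min\Big\{m,\frac n{2K}\Big\}.$$
Conversely, for each fixed integer $J\ge1$, as $j\to\infty$,
$$\ln|\cS_{Jm_j-1}(\zeta_{m_j})|\le\Big(\frac1{2e^\gamma}+o(1)\Big)m_j.$$
\end{lemma}

\begin{proof}
We give the quotient of a lattice by a primitive subgroup the quotient metric. If $\Lambda'$ and $\Lambda/\Lambda'$ are $b$-balanced, then so is $\Lambda$. Indeed, the determinant of $\Gamma\subset\Lambda^*$ is the product of the determinants of $\Gamma\cap(\Lambda/\Lambda')^*$ and of the image of $\Gamma$ in $\Lambda'^*$.

Identify $\Z[\zeta_\ell]$ with $L_\ell=\Z^\ell/\Z(1,\dots,1)$, a lattice of determinant $\ell^{-1/2}$. Then $\Z[\zeta_{m_j}]$ is identified with $P_j=L_{\ell_1}\otimes\dots\otimes L_{\ell_j}$, where $P_0=\Z$. This lattice is the quotient of $\Z^{m_j}$ under a map sending the standard basis to the $m_j$-th roots of unity. Its rank is $\varphi(m_j)$ and its determinant is $\delta_j^{\varphi(m_j)}$, where
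$$\ln\frac1{\delta_j}=\frac12\sum_{i\le j}\frac{\ln\ell_i}{\ell_i-1}.$$
By Mertens' theorems, $\ln(1/\delta_j)=\frac12\ln\ell_j+O(1)$ and $\varphi(m_j)/m_j\sim e^{-\gamma}/\ln\ell_j$. Hence
\begin{equation}\label{mertens}
\sqrt{\ell_j}\,\delta_{j-1}=O(1),\qquad\varphi(m_j)\ln\frac1{\delta_j}=\Big(\frac1{2e^\gamma}+o(1)\Big)m_j.
\end{equation}
Multiplication by $\zeta_{m_j}$ is an isometry of $P_j$, and it acts irreducibly over $\Q$. The largest minimizer of $f_{\delta_j}$ is invariant under it, so it has rank zero or full rank. Thus the minimum of $f_{\delta_j}$ is $1=f_{\delta_j}(P_j)$, and $P_j$ is $\delta_j$-balanced.

Let $t=\lceil1/\delta_j\rceil$, and let $\Lambda\subset\Z^{m_j}$ be the preimage of $tP_j$. Pass from $\Z^{m_j}=\bigotimes_i\Z^{\ell_i}$ to $P_j$ by taking the quotient in one factor at a time, in the order $i=1,\dots,j$. The kernel at step $i$ is an orthogonal sum of copies of $\sqrt{\ell_i}\,P_{i-1}$. The lattice $\Lambda$ is a successive extension of these kernels and of $tP_j$. By \eqref{mertens}, and since $t\delta_j\le2$, it is $b$-balanced for an absolute constant $b$.

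The lattice $\frac{c_0}{eb}\Lambda$ satisfies the hypothesis of Theorem \ref{cube}, with orthogonal vectors $w_i$ of length $c_0$. So with $K=\lceil3eb/c_0\rceil$, the cube $[0,K]^{m_j}$ meets each of the $t^{\varphi(m_j)}$ cosets of $\Lambda$ in $\Z^{m_j}$. Put
$$u(m)=\frac1m\ln|\cS_{Km-1}(\zeta_m)|.$$
The set $\cS_{Km-1}(\zeta_m)$ consists of the sums $\sum_{i<m}a_i\zeta_m^i$ with $a_i\in\{0,\dots,K\}$. Thus \eqref{mertens} gives $\liminf_j u(m_j)\ge1/(2e^\gamma)$.

Suppose that $m$ divides $m'$. Splitting the $m'$-th roots of unity into cosets of the $m$-th roots shows that $u(m')\le u(m)$. Equality holds if $m$ and $m'$ have the same prime factors, because the coset representatives are then linearly independent over $\Q(\zeta_m)$. So for any $m$ and all large $j$ we have $u(m)\ge u(mm_j)=u(m_j)$. It follows that $u(m)\ge1/(2e^\gamma)$ for every $m$.

This proves the lower bound when $n+1\ge Km$. Otherwise $\cS_{Km-1}(\zeta_m)$ is contained in a sum of at most $2Km/(n+1)$ rotated copies of $\cS_n(\zeta_m)$, and the lower bound follows again.

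For the upper bound, write $m=m_j$ and $s=\varphi(m)$. Let $H\subset\Z^{Jm}$ be the kernel of evaluation at $\zeta_m$. The quotient is isometric to $J^{-1/2}P_j$, so $\det H=(\sqrt J/\delta_j)^s$. By Lemma \ref{count},
$$\ln|\cS_{Jm-1}(\zeta_m)|\le s\ln\frac1{\delta_j}+s\ln(2\sqrt J)+\frac s2\ln\frac{eJm}s.$$
The last two terms are $o(m)$, because $s/m\to0$. We conclude by \eqref{mertens}.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{uncond}}

A lift of $x\in\F_q^\times$ is non-zero. If it is a root of unity, then its order is a multiple of the order of $x$.

\medskip\noindent\emph{Proof that $(a)$ implies $(b)$.}
By $(a)$, there is $\eta\in(0,1]$ with $M(\alpha)\ge2^\eta$ for every non-zero $\alpha$ that is not a root of unity. Let $A=\max\{5/\eta,2K\kappa\}$ and $n=\lceil A\log q\rceil$. Choose $\eps\in(0,1]$ with $1+\eps(A+1)\le\kappa/(2e^\gamma)$.

Let $\alpha$ be a lift of $x$. If it is not a root of unity, then $|\cS_n(\alpha)|\ge q^2$ by \eqref{growth}. If it is a root of unity, then Lemma \ref{roots} gives
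$$|\cS_n(\alpha)|\ge q^{\kappa/(2e^\gamma)}\ge2^{\eps n}q.$$
So the second alternative of Theorem \ref{lift} does not occur, and $\cS_{Cn}(x)=\F_q$. Since the sets $\cS_d(x)$ increase with $d$, this is $(b)$.

\medskip\noindent\emph{Proof that $(b)$ implies $(a)$.}
For large primes $p$ we have $(\log p)^2\ge\kappa\ln p$. So if $x$ has order at least $(\log p)^2$, then $x\cS_d(x)=\F_p$ with $d=\lceil C\log p\rceil$. This gives assertion $(i)$ of Theorem \ref{old}, with a larger constant.

\medskip\noindent\emph{Proof that $(b)$ and $(c)$ are equivalent.}
Clearly $(c)$ implies $(b)$. Assume $(b)$, and put $n=\lceil C\log q\rceil$. For $d<n$, the set $\cS_n(x)=\F_q$ is contained in a sum of at most $2(n+1)/(d+1)$ dilates of $\cS_d(x)$. Therefore $\log|\cS_d(x)|\ge d/(2C+4)$, which gives $(c)$.

\medskip\noindent\emph{Proof that $(b)$ and $(c)$ fail for $\kappa<2e^\gamma$.}
Let $m=m_j$ be large. By the Siegel--Walfisz theorem, there is a prime $p\equiv1\pmod m$ with $\frac12e^{m/\kappa}\le p\le e^{m/\kappa}$. Take $x\in\F_p^\times$ of order $m\ge\kappa\ln p$. Then $\zeta_m$ is a lift of $x$. For every fixed $J$ and all large $j$, Lemma \ref{roots} gives
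$$|\cS_{Jm-1}(x)|\le p^{\kappa/(2e^\gamma)+o(1)}<p.$$
So no constant $C$ can work in $(b)$, and $(c)$ fails with it. The proof of Theorem \ref{main} is complete.

\medskip\noindent\emph{Proof of Corollary \ref{uncond}.}
By Dobrowolski's theorem \cite{Dob}, a non-zero algebraic number of degree at most $\log q$ is either a root of unity or has Mahler measure at least $2^\eta$, where
$$\eta=c\Big(\frac{\log\log\log q}{\log\log q}\Big)^3\le1$$
and $c>0$ is absolute. Take $n=\lceil\max\{5/\eta,10K\}\log q\rceil$, and note that $5\log q\ge4e^\gamma\ln q$. By \eqref{growth} and Lemma \ref{roots}, every lift $\alpha$ of $x$ of degree at most $\log q$ satisfies $|\cS_n(\alpha)|\ge q^2$. The corollary follows from Theorem \ref{lift} with $\eps=1$.

\end{document}
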